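\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand\kk{\mathbf{k}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
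\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\wt{wt}

\title{Which orders are central curves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumann, Belmans and van Garderen described the restriction of a tame order of
global dimension 2 to a curve as an Azumaya algebra on a stacky curve. We
determine exactly which orders and which stacks arise. Locally, an order is a
divisor on such a noncommutative surface if and only if it is hereditary, or it is
Gorenstein and the second syzygy permutes the radicals of its indecomposable
projectives. For curves on smooth surfaces the order determines the stack and its
Brauer class, so that the Chan--Ingalls correspondence extends to a bijection
which allows plane curve singularities. No such extension exists in embedding
dimension 3. As an application we translate the properties of being hereditary,
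Gorenstein, nodal, tiled or Bass into geometry.
\end{abstract}

\tableofcontents

\section{Introduction}
In low dimensions, smooth orders and smooth stacks describe the same abelian
categories:
\begin{enumerate}
\item hereditary orders on curves correspond to smooth stacky curves, by
Chan--Ingalls \cite{CI};
\item tame orders of global dimension 2 correspond to Azumaya algebras on smooth
stacky surfaces, by Faber--Ingalls--Okawa--Satriano \cite{FIOS}, building on
Reiten--Van den Bergh \cite{RVdB}.
\end{enumerate}
Baumann, Belmans and van Garderen \cite[Theorem A]{BBvG} proved that, over a
smooth surface, the second correspondence can be restricted to a curve. This
matches certain non-hereditary orders, the central curves, with Azumaya algebras
on certain singular stacks.

Their construction starts from the surface. It does not say which orders and
stacks occur, or whether the stack depends on the surface, and the translation of
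properties is left open in op.~cit. We answer these questions for reduced curves.

\paragraph{Recognizing central curves}
By a \emph{local order} we mean a semiprime $\kk$-algebra $\Lambda$ without
nontrivial central idempotents which is finite free over a central subring
$\kk[[t]]$. Let $\Omega$ denote the kernel of a projective cover. We call
$\Lambda$ \emph{periodic} if it is hereditary, or if it is Gorenstein and there
is a permutation $\rho$ of its indecomposable projective modules $P_i$ such that
\begin{equation}\label{eq:periodic}
  \Omega^2(\rad P_i)\cong\rad P_{\rho i}\qquad\text{for all }i.
\end{equation}
This condition on finitely many modules is enough to produce an ambient surface.

\begin{alphatheorem}\label{thm:local}
For a local order $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is periodic.
\item $\Lambda$ is Morita equivalent to a crossed product
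$\Lambda(G,\alpha,f)=\bigl(\kk[[x,y]]/(f)\bigr)*_\alpha G$, where
$G\subset\GL_2(\kk)$ is finite, $\alpha\in\HH^2(G,\kk^\times)$, and $f$ is a
reduced semi-invariant.
\item $\Lambda\cong\Gamma/I$, where $\Gamma$ is the completion of a tame order of
global dimension 2 at a point of a normal quasiprojective surface, and $I$ is an
invertible ideal.
\end{enumerate}
\end{alphatheorem}

A \emph{mirror} of $G$ is a linear form cutting out the fixed line of a
reflection in $G$. We say that $\Lambda$ is \emph{of mirror type} if in (2) one
can take for $f$ a product of at least three mirrors. There are only countably
many such orders. A stacky curve is \emph{planar} if its embedding dimension is
everywhere at most 2. It is \emph{of reflection type} if moreover the stabilizer
of each singular point is generated by reflections of the tangent plane.

\begin{alphatheorem}\label{thm:global}
For an order $\sA$ on a curve $C$ the following are equivalent.
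\begin{enumerate}
\item $\sA$ is a \emph{central curve}: there are a closed embedding of $C$ in a
normal quasiprojective surface $S$ and a tame order $\sA_S$ of global dimension 2
on $S$, whose discriminant contains no component of $C$, such that $\sA$ is the
quotient of $\sA_S|_C$ by its torsion.
\item There are a planar stacky curve $\pi\colon\cC\to C$ and an Azumaya algebra
$\sB$ on $\cC$ such that $\pi_*\sB\cong\sA$ and
$\pi_*\colon\coh(\cC,\sB)\to\coh(C,\sA)$ is an equivalence.
\item Every completion $\widehat\sA_p$ is periodic and not of mirror type, and
each of its indecomposable projective modules has the same rank on all branches.
\end{enumerate}
One can choose $S$ smooth, in which case there is no torsion, if and only if one
can choose $\cC$ of reflection type.
\end{alphatheorem}

For smooth $S$ the implication (1)$\Rightarrow$(2) is \cite[Theorem A]{BBvG}. The
rank condition in (3) is empty if $C$ is smooth. The exclusion of mirror types is
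necessary even then, see Example~\ref{ex:mirror}.

\paragraph{Recovering the stack}
We call a node of a stacky curve \emph{folded} if its stabilizer exchanges the two
branches.

\begin{alphatheorem}\label{thm:unique}
Pushforward to $C$ induces a bijection between
\begin{enumerate}
\item isomorphism classes over $C$ of pairs $(\cC,\beta)$, where $\cC$ is a stacky
curve of reflection type with coarse space $C$ and
$\beta\in\operatorname{Br}(\cC)$;
\item Morita classes over $C$ of central curves on smooth surfaces.
\end{enumerate}
More generally, let $\sA$ come from a planar stacky curve with $s$ folded nodes.
Among all stacky curves over $C$, planar or not, at most $2^s$ pairs
$(\cC,\beta)$ give the Morita class of $\sA$.
\end{alphatheorem}

The ambiguity at folded nodes does occur (Example~\ref{ex:folded}). In embedding
dimension 3 uniqueness fails already for complete intersections with smooth coarse
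space and trivial Brauer class (Example~\ref{ex:space}).

\paragraph{Application: translating properties}
The next result holds for all stacky curves.

\begin{alphatheorem}\label{thm:properties}
Let $[\Spec T/G]$ be the completion of a stacky curve at a point, and let
$\alpha\in\HH^2(G,\kk^\times)$. The corresponding order $T*_\alpha G$ is
\begin{enumerate}
\item hereditary, or equivalently of finite global dimension, if and only if $T$
is regular;
\item Gorenstein if and only if $T$ is Gorenstein;
\item nodal if and only if $T$ is regular or a node;
\item tiled if and only if $G$ is abelian and $\alpha$ is trivial;
\item Bass if and only if $T$ is regular, or $T\cong\kk[[x,y]]/(x^2-y^N)$ with
$N\geq2$ and one of the following holds: $G=1$; $G$ is generated by
$(x,y)\mapsto(-x,y)$; $G$ consists of all four sign changes and $\alpha$ is
nontrivial.
\end{enumerate}
\end{alphatheorem}

We deduce the criterion for a restriction to be hereditary which
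\cite[\S3.2]{BBvG} proves for terminal orders and predicts for tame orders. We
also show that the splittings expected in \cite[\S5.5, \S6]{BBvG} do not always
exist.

\paragraph{Related work}
Theorem~\ref{thm:local} is a converse, for orders, to Eisenbud's periodicity over
hypersurfaces \cite{Ei}. Its closest relative known to us is the characterization
of deformed preprojective algebras by syzygies of simple modules \cite{BES}. The
passage from mesh relations to finite subgroups of $\GL_2$ follows the ideas of
\cite{RVdB}. Our two approximation arguments use the Koszul complexes familiar
from the Hochschild cohomology of skew group algebras \cite{Fa}. In other
directions, De Deyn \cite{DD} replaces an arbitrary order by an Azumaya algebra on
a smooth stack, birationally rather than up to Morita equivalence, and
Ito--Olander \cite{IO} prove reconstruction theorems for smooth stacks.

\paragraph{Notation and conventions}
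The field $\kk$ is algebraically closed of characteristic 0. Modules are finitely
generated right modules. Curves are reduced, connected and quasiprojective. An
order on $C$ is a coherent torsion-free algebra with center $\cO_C$ which is
generically Azumaya. A stacky curve is a reduced separated Deligne--Mumford stack
of finite type, with trivial generic stabilizers, whose coarse space is a curve.
A Morita equivalence over $C$ is given by an invertible $\cO_C$-central bimodule.

For a local order we write $J=\rad\Lambda$ and $\Lambda_K=\Lambda[t^{-1}]$. The
simple factors of $\Lambda_K$ are the \emph{branches}. A \emph{lattice} is a
module which is free over $\kk[[t]]$, and its \emph{rank} on a branch is its
length over that factor. The order is \emph{Gorenstein} if its $\kk[[t]]$-dual is
projective. Then $(-)^*=\Hom_\Lambda(-,\Lambda)$ is an exact duality on lattices,
and $\Ext^1_\Lambda(-,\Lambda)$ is a duality on modules of finite length.

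\section{Local models for the dictionary}
We first express the dictionary in terms of crossed products. We then collect what
we need about the models of surfaces and of nodes.

\subsection{Crossed products and Azumaya algebras}
Let a finite group $G$ act on a commutative noetherian $\kk$-algebra $T$, and let
$\alpha$ be a $\kk^\times$-valued 2-cocycle. Then $T*_\alpha G=\bigoplus_gTu_g$,
with $u_ga=g(a)u_g$ and $u_gu_h=\alpha(g,h)u_{gh}$, and $G$ acts on this algebra
by conjugation. We write $\kk_\alpha G$ for the span of the $u_g$.

By Maschke's theorem a module is projective if and only if it is projective over
$T$, and $T*_\alpha G$ is semiprime if and only if $T$ is reduced. If $(T,\fm)$ is
complete local with residue field $\kk$, then $\fm$ generates the radical. The
simple modules are then the irreducible $\kk_\alpha G$-modules $W$, with projective
covers $W\otimes T$.

Let $\pi\colon\cX\to X$ be the coarse space of a separated Deligne--Mumford stack
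of finite type, and let $\sB$ be an Azumaya algebra on $\cX$. After completing $X$
at a closed point we have $\cX=[\Spec T/G]$ and $\sB=T\otimes\End(W)$, for some
$\alpha$ and some $\kk_\alpha G$-module $W$. Hence
$\pi_*\sB=\End_{T*_\alpha G}(W\otimes T)$. We call $\sB$ \emph{generating} if at
each point $W$ contains every irreducible $\kk_\alpha G$-module. This condition is
open, since the same description holds \'etale locally and the condition passes to
subgroups.

\begin{proposition}\label{prop:basechange}
The functor $\pi_*\colon\coh(\cX,\sB)\to\coh(X,\pi_*\sB)$ is an equivalence if and
only if $\sB$ is generating. In that case
$\coh(\cX\times_XX',\sB_{X'})\simeq\coh(X',(\pi_*\sB)_{X'})$ for every morphism
$X'\to X$ of finite type.
\end{proposition}

\begin{proof}
The functor is exact, and the unit of its adjunction with pullback is an
isomorphism. So it is an equivalence if and only if it kills no nonzero module, or
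equivalently no simple module. The simple modules at a point are the $\Hom(W,W')$
with $W'$ irreducible, and they push forward to $\Hom_{\kk_\alpha G}(W,W')$. For
the second claim, base change preserves the data $(G,W)$ and commutes with taking
invariants.
\end{proof}

By \cite{FIOS}, a tame order of global dimension 2 on a normal quasiprojective
surface is the pushforward of a generating Azumaya algebra on a smooth stack with
trivial generic stabilizer. So Proposition~\ref{prop:basechange} gives
\cite[Theorem A]{BBvG} for normal surfaces and arbitrary base change.

\subsection{Models of surfaces}
Let $V$ have basis $x,y$, let $P=\kk[x,y]$ and $\widehat P=\kk[[x,y]]$, and let
$G\subset\GL(V)$ be finite. We will often use that a power series on which a
reflection acts by a scalar different from 1 is divisible by the mirror of that
reflection.

\begin{lemma}\label{lem:ideals}
Let $\Gamma$ be $P*_\alpha G$ or $\widehat P*_\alpha G$. A two-sided ideal $I$
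which is a projective generator as a right module is generated by a semi-invariant
of $P$, resp.~$\widehat P$.
\end{lemma}

\begin{proof}
Localize and complete at a height one prime of the center. Then $\Gamma$ becomes a
hereditary order in a central simple algebra, whose radical is generated by that of
$P$. Its lattices in a simple module form a chain $(L_i)_{i\in\ZZ}$ with
$L_i\rad\Gamma=L_{i+1}$. There is an $r$ such that $L_i\cong L_j$ exactly when
$i\equiv j\bmod r$ \cite[\S39]{Re}.

Write $L_iI=L_{m(i)}$. The function $m$ is monotone and $m(i+r)=m(i)+r$. It is
surjective modulo $r$ because $I$ is a generator. So $m$ is a translation, and $I$
is a power of the radical.

Before localizing, $I$ is reflexive over the center. It is therefore the ideal of a
$G$-invariant divisor in the plane, and such a divisor has a semi-invariant
equation.
\end{proof}

In the next lemma $x,y$ carry positive weights preserved by $G$, and likewise for
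the primed objects.

\begin{lemma}\label{lem:rigid}
Let $A=P*_\alpha G$ and $A'=P'*_{\alpha'}G'$, and let $M$ be a graded invertible
$A'$-$A$-bimodule. Then $M$ has a homogeneous element $m_0$ which is a basis on
both sides, such that the isomorphism $\psi\colon A'\to A$ defined by
$a'm_0=m_0\psi(a')$ maps $P'$ onto $P$ and each $u'_{g'}$ to a multiple of some
$u_g$.
\end{lemma}

\begin{proof}
The bimodule identifies the centers $R=P^G$ and $P'^{G'}$. The ramification index
of $P$ over a height one prime $\mathfrak q$ of $R$ is the integer $e$ with
$(\rad A_{\mathfrak q})^e=\mathfrak qA_{\mathfrak q}$, so it is the same for $P'$.
By Abhyankar's lemma and purity, the normalization of $R$ in a compositum of
$\Frac P$ and $\Frac P'$ is \'etale over both $P$ and $P'$. As $\mathbb A^2$ is
simply connected, we can identify $P'=P$ over $R$, and then $G'=G$. The gradings
agree because their Euler derivations agree on $R$.

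Now $M\otimes_R\Frac R$ has dimension $|G|^2$ and is a module over
$\Frac P\otimes_R\Frac P=\prod_G\Frac P$. Its $|G|$ components are permuted
transitively by the $u_g$. Hence
\[
  M_1=\{m\in M\mid am=ma\text{ for all }a\in P\}
\]
has rank one over $P$. It is a kernel of a map of free modules, so it is reflexive,
and thus free on a homogeneous element $m_0$. Then
$u'_gm_0u_g^{-1}\in\kk^\times m_0$, which defines $\psi$, and $A'm_0=m_0A\cong A$.

Via $m_0$ we can view $M$ as a fractional two-sided ideal of $A$. By
Lemma~\ref{lem:ideals} we get $M=m_0aA$ with $a\in\Frac P$. Then $M_1=m_0aP$, so
$a\in\kk^\times$.
\end{proof}

\subsection{Nodes and ranks}\label{sec:nodes}
Let $\Lambda=\Lambda(G,\alpha,xy)$. The following is an instance of the
combinatorial description of nodal orders, see \cite{BD}.

The idealizer of $J$ is the hereditary order
$\widetilde\Lambda=(\kk[[x]]\times\kk[[y]])*_\alpha G$, whose radical is again $J$.
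Let $\Xi$ be its set of simple modules. Let $\sigma$ be the permutation of $\Xi$
which sends the top of an indecomposable projective $\widetilde\Lambda$-module to
the top of its radical. The orbits of $\sigma$ correspond to the branches.

Let $H\subset G$ be the diagonal subgroup, acting on $x,y$ by characters
$\chi_x,\chi_y$. We define an involution $\theta$ of $\Xi$.
\begin{itemize}
\item If $H=G$, then $\Xi$ consists of two copies of the set of irreducible
$\kk_\alpha G$-modules, and $\theta$ exchanges them. Here $\sigma$ is the twist by
$\chi_x$ on one copy and by $\chi_y$ on the other.
\item If $H\neq G$, then $\Xi$ is the set of irreducible $\kk_\alpha H$-modules,
and $\theta$ is conjugation by $G\setminus H$. Here $\sigma$ is the twist by
$\chi_x$, and $\theta\sigma\theta$ is the twist by $\chi_y$.
\end{itemize}
In both cases $\sigma$ commutes with $\theta\sigma\theta$. By Clifford theory, the
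members of a $\theta$-orbit of size two restrict to the same simple
$\Lambda$-module, and a fixed point restricts to the sum of two distinct simple
modules. Different orbits have no constituent in common.

\begin{lemma}\label{lem:nodes}
The triple $(\Xi,\sigma,\theta)$ is a complete Morita invariant of
$\Lambda(G,\alpha,xy)$.
\end{lemma}

\begin{proof}
It is an invariant by the above. Conversely, replace $\Lambda$ by its basic
algebra. Then $\xi\in\Xi$ has dimension 2 if $\theta\xi=\xi$, and dimension 1
otherwise. Together with $\sigma$ this determines $\widetilde\Lambda$
\cite[Theorem 39.14]{Re}. The inclusion $\Lambda/J\subset\widetilde\Lambda/J$ is a
product, over the $\theta$-orbits, of inclusions $\kk\subset\kk^2$ and
$\kk^2\subset\operatorname{Mat}_2(\kk)$. It is unique up to inner automorphisms,
and these lift to $\widetilde\Lambda$.
\end{proof}

If no mirror divides $f$, then $G$ acts freely on the punctured spectrum of
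$T=\widehat P/(f)$. In this case the center of $T*_\alpha G$ is $T^G$, and
$W\otimes T$ has rank $\dim W$ on every branch. There is a partial converse.

\begin{lemma}\label{lem:ranks}
Let $f\in(x,y)^2$. Suppose that each indecomposable projective
$\Lambda(G,\alpha,f)$-module has the same rank on all branches. Then
$\Lambda(G,\alpha,f)$ is of mirror type, or it is Morita equivalent to some
$\Lambda(G',\alpha',f')$ where no mirror divides $f'$.
\end{lemma}

\begin{proof}
Let $L$ be the function field of a branch of $T$. Let $D\subset G$ be its
stabilizer and $D_0\subset D$ the cyclic subgroup acting trivially on $L$. Then
$L*_\alpha D_0$ is commutative, and $L*_\alpha D$ is Azumaya of degree $[D:D_0]$
over its center. So the free module has rank $[G:D_0]$ on the corresponding
branches of the order. By hypothesis $|D_0|$ does not depend on $L$. Thus either no
factor of $f$ is a mirror, or all of them are. It remains to treat $f=xy$.

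In this case the hypothesis says that every $\theta$-orbit meets every
$\sigma$-orbit. If there are two $\sigma$-orbits, then $\theta$ exchanges them.
They have a common size $n$, and on the first we have
$\theta\sigma\theta=\sigma^a$ with $a$ prime to $n$. This triple is realized by the
group generated by $h=\operatorname{diag}(\zeta,\zeta^a)$, where $\zeta$ is a
primitive $n$th root of unity.

If there is one orbit, then $\Xi=\ZZ/n$ and $\sigma(i)=i+1$. Again
$\theta\sigma\theta=\sigma^a$, so $\theta(i)=ai+b$ with $a^2=1$ and $(a+1)b=0$.
This triple is realized by the group generated by $h$ and the exchange $s$ of $x$
and $y$, with the twisted group algebra given by $u_h^n=u_s^2=1$ and
$u_su_hu_s^{-1}=\zeta^bu_h^a$. In neither case is $x$ or $y$ a mirror.
\end{proof}

\section{Periodic orders}
In this section we prove Theorem~\ref{thm:local}. Until the final proof, $\Lambda$
is a Gorenstein local order satisfying \eqref{eq:periodic}. We find a quadratic
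relation in $\Lambda$, identify the graded algebra it defines, and then adjust the
generators of $\Lambda$ until they commute.

\subsection{A mesh relation}
Assume that $\Lambda$ is basic, with primitive idempotents $e_i$ and simple modules
$S_i$. Put $E=J/J^2$ and $a_{ij}=\dim e_iEe_j$.

\begin{lemma}\label{lem:mesh}
There is a permutation $\tau$ with the following properties.
\begin{enumerate}
\item The projective cover of $\Omega^2S_i$ is
$e_{\rho i}\Lambda\oplus e_{\tau i}\Lambda$.
\item There is an element $r_i\in\bigoplus_je_iEe_j\otimes e_jEe_{\tau i}$ which
maps to zero in $J^2/J^3$, and whose components identify $e_jEe_{\tau i}$ with the
dual of $e_iEe_j$.
\item There are positive numbers $\delta_i$ with $\sum_ja_{ij}\delta_j=2\delta_i$
and $\sum_ia_{ij}\delta_i=2\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $e_iJ$ is the syzygy of a lattice. As projective modules are injective among
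lattices, $e_iJ$ has no projective summand. So every map $e_iJ\to\Lambda$ has image
in $J$.

There is a permutation $\nu$ such that $\Ext^1(S_i,\Lambda)$ is the top of
$\Lambda e_{\nu i}$. In the sequence
\[
  0\to\Lambda e_i\to(e_iJ)^*\to\Ext^1(S_i,\Lambda)\to0
\]
lift a generator of the last term to $\lambda\in e_{\nu i}(e_iJ)^*$. The map
\begin{equation}\label{eq:cover}
  \Lambda e_i\oplus\Lambda e_{\nu i}\to(e_iJ)^*,\qquad(a,b)\mapsto a+b\lambda
\end{equation}
is surjective, and its kernel projects isomorphically onto $Je_{\nu i}$. It is a
projective cover. Otherwise the kernel would contain a pair $(e_i,b)$ with
$b\in e_iJ$, and we would have $e_iJ=b\lambda(e_iJ)\subset e_iJ^2$.

Now take the minimal resolution
\begin{equation}\label{eq:resolution}
  0\to e_{\rho i}J\to Q_2\to Q_1\to e_iJ\to0.
\end{equation}
Its dual $0\to(e_iJ)^*\to Q_1^*\to Q_2^*\to(e_{\rho i}J)^*\to0$ is exact. It is also
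minimal: $Q_1^*\to Q_2^*$ is dual to a radical map, and $(e_iJ)^*$ lies in the
radical of $Q_1^*$ by the first paragraph. Put $\tau=\nu\rho$. Comparison with
\eqref{eq:cover} gives (1), and shows that the component
$Q_1^*\to\Lambda e_{\tau i}$ is a projective cover of $Je_{\tau i}$.

The map $Q_1\to e_iJ$ is given by elements $a_\ell$ lifting a basis of $e_iE$. By
what we just proved, $e_{\tau i}\Lambda\to Q_1$ is given by elements $b_\ell$
lifting a basis of $Ee_{\tau i}$. Since $\sum a_\ell b_\ell=0$, the element
$r_i=\sum a_\ell\otimes b_\ell$ satisfies (2).

By \eqref{eq:resolution} the $\kk[[t]]$-ranks $d_i$ of the $e_i\Lambda$ satisfy
$\sum_ja_{ij}d_j=d_i+d_{\tau i}$. By (2) we have
$a_{ij}=a_{j,\tau i}=a_{\tau i,\tau j}$. So the averages $\delta_i$ of the $d_i$
over the $\tau$-orbits satisfy (3).
\end{proof}

\subsection{The graded model}
Let $A$ be the quotient of the tensor algebra of $E$ over $\Lambda/J$ by the $r_i$.
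It surjects onto $\gr_J\Lambda$.

\begin{proposition}\label{prop:graded}
For suitable $n_i\geq1$ the graded algebra $\End_A(\bigoplus(e_iA)^{n_i})$ is one
of the following, with $G\subset\GL(V)$ finite:
\begin{enumerate}
\item[(a)] $\kk[x,y]*_\alpha G$;
\item[(b)] $\kk\langle x,y\rangle/(xy-yx-x^2)*G$, where $G$ is scalar;
\item[(c)] $\kk\langle x,y\rangle/(xy-qyx)*G$, where $G$ is diagonal and
$q\in\kk^\times$ is not a root of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
The indecomposable graded projective modules $e_iA(n)$ are arranged in layers
indexed by $n$. The relations identify the arrows between layers $n+1$ and $n+2$
with the duals of the arrows between layers $n$ and $n+1$, and they are the
canonical elements for this duality. So the category of graded projectives is
determined by the bipartite graph on two consecutive layers, and its blocks
correspond to the components of this graph. The quiver of $\Lambda$ is connected,
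so the shift permutes the blocks cyclically. Let $d$ be their number, let $\cP$ be
one of them, and let $\Phi$ be the shift by $d$ on $\cP$.

The algebras $\End_A(\bigoplus(e_iA)^{n_i})$ are exactly the orbit algebras
\[
  B=\bigoplus_{j\in\ZZ}\Hom_\cP(M,\Phi^jM),
\]
where $M$ has a summand in every $\Phi$-orbit of indecomposable objects. They are
graded by the difference of layers.

By Lemma~\ref{lem:mesh}(3) the graph of $\cP$ has a positive additive function, so
it is an extended Dynkin diagram \cite{HPR}. Being bipartite, it is the McKay graph
of a finite group $G_0\subset\operatorname{SL}(V)$ containing $-1$. Put
$\widetilde G=\kk^\times G_0$. The $\widetilde G$-equivariant projective
$P$-modules form a layered category of the same kind. The layer is the weight of
the scalars, the relations come from $\bigwedge^2V\subset V\otimes V$, and the
graph is the McKay graph. We identify $\cP$ with this category.

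The functor $\Phi$ extends to all finitely generated equivariant $P$-modules and
preserves those of finite length. It therefore acts on coherent sheaves on the
weighted projective line $[(\mathbb A^2\setminus0)/\widetilde G]$, which contain
$\cP$ as a full subcategory. Every autoequivalence of coherent sheaves on a weighted
projective line is a pullback by an automorphism followed by a twist by a line
bundle \cite[\S3]{LM}. Automorphisms lift to the universal cover $\mathbb P^1$, and
line bundles come from characters. Hence
\[
  \Phi\cong\gamma^*(-)\otimes\chi,
\]
where $\gamma\in\GL(V)$ normalizes $\widetilde G$, and $\chi$ is a character of
$\widetilde G$ of weight $\pm d$ on the scalars.

\emph{Suppose that $\gamma^\ell\in\widetilde G$ for some $\ell\geq1$.} Then
$\Phi^\ell$ is the twist by a character with finite kernel $G_1$, and
$\widetilde G=\kk^\times G_1$. Extend the regular representation of $G_1$ to a
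representation $W$ of $\widetilde G$, and take $M=W\otimes P$. Every $\Phi^jM$ has
a summand in every $\Phi^\ell$-orbit. So $B$ is strongly graded by $j\bmod\ell$,
with identity component $P*G_1$.

By Lemma~\ref{lem:rigid} the component $j\equiv1$ is generated by a unit $w$ of
degree zero which normalizes $P$ and $\kk^\times\{u_g\}$. The unit
$w^\ell\in\kk G_1$ normalizes $P$, so it is a multiple of some $u_g$. Thus
$B=P*_\alpha G$ for a finite group $G$ acting linearly.

Let $N$ be the kernel of this action. As $B$ is connected, $G$ permutes the blocks
of $\kk_\alpha N$ transitively. Clifford theory gives a graded Morita equivalence,
induced in degree zero, with a crossed product by $G_e/N$, where $G_e$ is the
stabilizer of a block. This is case (a).

\emph{Suppose that no power of $\gamma$ lies in $\widetilde G$.} Then the image of
$G_0$ in $\PGL_2$ has infinite normalizer, so it is cyclic. Either $\widetilde G$
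is scalar, or $\widetilde G$ and $\gamma$ are both diagonal, because an
antidiagonal matrix has scalar square. So $\gamma$ has a $d$th root $\gamma_1$
commuting with $\widetilde G$.

Put $G=\ker\chi$. The graded projective $P*G$-modules form $d$ copies of $\cP$,
according to the characters of $G\cap\kk^\times=\mu_d$. The functor
$M\mapsto\gamma_1^*M(1)$ permutes them cyclically, and its $d$th power is $\Phi$.
Its orbit algebra is $P'*G$, where $P'$ is the Zhang twist \cite{Zh} of $P$ by
$\gamma_1^{\pm1}$. Since $\gamma_1$ has infinite order in $\PGL_2$, we get case (c)
if it is diagonalizable, and case (b) otherwise.
\end{proof}

\subsection{Commuting generators}
We replace $\Lambda$ by $\End_\Lambda(\bigoplus(e_i\Lambda)^{n_i})$. By the
Wedderburn--Malcev theorem we can lift $\Lambda/J=\kk_\alpha G$ to a subalgebra of
$\Lambda$. We then lift $V\subset J/J^2$ equivariantly to $J$. This gives elements
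$x,y$ which together with $\kk_\alpha G$ generate $\Lambda$ topologically.

\begin{proposition}\label{prop:commute}
The equivariant lift of $V$ can be chosen such that $xy=yx$.
\end{proposition}

\begin{proof}
Give $(x,y)$ the weights $(4,3)$ in case (b) and $(1,1)$ otherwise, and let
$F^w\Lambda$ be the resulting filtration. Put $q=1$ in cases (a) and (b), and put
$w_0=\wt x+\wt y$. In all cases $xy-qyx\in F^{w_0+1}\Lambda$. So $\gr_F\Lambda$ is
a quotient of $P_q*_\alpha G$, where $P_q=\kk\langle x,y\rangle/(xy-qyx)$.

\emph{Step 1. We can arrange that $xy-qyx=h(x,y)$, where $h$ is a noncommutative
power series over $\kk$ with terms of weight $>w_0$, and $h=0$ in case (c).}

Suppose that this holds modulo $F^w\Lambda$ for some $w>w_0$, with $h$
semi-invariant for the character $\det$. The error is represented by an element
$\sum p_gu_g\in P_q*_\alpha G$ of weight $w$ which is semi-invariant for $\det$.
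Replace $(x,y)$ by $(x+\xi u_g,y+\eta u_g)$, where $\wt\xi=w-\wt y$ and
$\wt\eta=w-\wt x$. Modulo $F^{w+1}\Lambda$ this leaves $h(x,y)$ unchanged, and it
changes $xy-qyx$ by
\begin{equation}\label{eq:variation}
  \bigl(\xi\,g(y)-qy\xi+x\eta-q\eta\,g(x)\bigr)u_g.
\end{equation}

Let $q=1$ and $g\neq1$. The coefficients \eqref{eq:variation} fill the weight $w$
part of the ideal generated by $(1-g)V$. If $g$ is not a reflection, this ideal is
$(x,y)$. If $g$ is a reflection, it is generated by the mirror, which divides $p_g$
because $g(p_g)=\det(g)p_g$. So we can remove all $p_g$ with $g\neq1$, and add a
semi-invariant lift of $p_1$ to $h$.

In case (c), write $g(x)=\zeta x$ and $g(y)=\zeta'y$. The choice $\xi=x^ay^{b-1}$
produces $(\zeta'-q^{1-a})x^ay^b$, and $\eta=x^{a-1}y^b$ produces
$(1-\zeta q^{1-b})x^ay^b$. The first is nonzero if $b\geq1$ and $a\neq1$, the
second if $a\geq1$ and $b\neq1$. One of these holds whenever $a+b\geq3$. So we can
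remove every $p_g$, including $p_1$.

In both cases averaging over $G$ makes the substitution equivariant. The
substitutions converge as $w\to\infty$.

\emph{Step 2. Case (c).} We have $(xy)^j=q^j(yx)^j$. So all positive powers of $xy$
have trace zero on the finite-dimensional $\kk((t))$-space $\Lambda_K$, and $xy$ is
nilpotent. As $xy\Lambda=\Lambda xy$ and $\Lambda$ is semiprime, we get $xy=yx=0$.

\emph{Step 3. Cases (a) and (b).} Let $T\subset\Lambda$ consist of all power series
in $x,y$ over $\kk$, and let $F^wT$ consist of those with terms of weight $\geq w$.
Then $\gr T$ is a quotient of $P$, so $T$ is noetherian. Its prime radical is
nilpotent and $G$-stable, so it generates a nilpotent ideal of $\Lambda=\sum Tu_g$.
Hence $T$ is semiprime, and it suffices to show that $c=xy-yx$ lies in every prime
ideal $\mathfrak p$ of $T$.

We first show that $\gr T\neq P$. The filtration $T\cap F^w\Lambda$ has as
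associated graded a $P$-submodule of $\gr_F\Lambda$, which is finitely generated. By
completeness $T\cap F^w\Lambda\subset F^{w-e}T$ for a constant $e$. If $\gr T=P$,
then $\dim\Lambda/F^w\Lambda$ grows quadratically. This contradicts
$t^w\Lambda\subset F^w\Lambda$.

Next we show that $c$ is normal. Let $C^w$ be the set of convergent linear
combinations of terms $m_1cm_2$, where $m_1,m_2$ are words of total weight $\geq w$.
For a word $m$, the commutator $[x,m]$ is the sum of the $m_1cm_2$ over all
factorizations $m=m_1ym_2$. Since $c=h(x,y)$, we find $[x,c]\in C^{\wt x+1}$, and
likewise $[y,c]\in C^{\wt y+1}$. So in a term of $C^w$ we can move $c$ to either
end, modulo $C^{w+1}$. By completeness $C^w=cF^wT=F^wTc$.

As $\gr T\neq P$, there is a nonzero homogeneous polynomial $p$ such that
$\mathfrak p$ contains an element $z\in p(x,y)+F^{\wt p+1}T$. Choose $p$ of minimal
weight. It is not constant, since $z$ is not a unit. By the above,
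\[
  [x,z]=c\,(\partial_yp+\text{higher terms}),\qquad
  [z,y]=c\,(\partial_xp+\text{higher terms}).
\]
If the normal element $c$ is not in $\mathfrak p$, then both expressions in
parentheses are. In characteristic 0 one of the two derivatives is nonzero, which
contradicts the minimality of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(1)$\Rightarrow$(2). A hereditary local order is Morita equivalent to some
$\kk[[x]]*\mu_n$, which is the case $f=y$. Otherwise, by
Proposition~\ref{prop:commute}, we may assume that $\Lambda=\Gamma/I$ with
$\Gamma=\widehat P*_\alpha G$, and that both rings have the same simple modules. The
$\widehat P$-module $\Lambda$ has depth one, so $I$ is projective over $\Gamma$.

For simple modules $S,S'$, change of rings gives an exact sequence
\[
  \Hom_\Lambda\bigl(\Tor_1^\Gamma(S',\Lambda),S\bigr)
  \to\Ext^2_\Lambda(S',S)\to\Ext^2_\Gamma(S',S).
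\]
Fix $S$ and sum over $S'$. The middle term has dimension 2 by
Lemma~\ref{lem:mesh}(1), and the last has dimension 1 by the Koszul resolution. So
the first term is nonzero. As $\Tor_1^\Gamma(S',\Lambda)=S'\otimes_\Gamma I$ is a
quotient of $I$, we get $\Hom_\Gamma(I,S)\neq0$. Hence $I$ is a projective
generator, and $I=f\Gamma$ by Lemma~\ref{lem:ideals}. The series $f$ is reduced
because $\Lambda$ is semiprime.

(2)$\Rightarrow$(1). Let $T=\widehat P/(f)$. If $T$ is regular, the crossed product
is hereditary. In general its $\kk[[t]]$-dual is a sum of copies of
$\omega_T\cong T$, so it is Gorenstein. If $T$ is singular and $f$ has character
$\chi_f$, the minimal equivariant resolution of $\fm$ is
\[
  \cdots\to(V\otimes\chi_f)\otimes T\to(\det\oplus\chi_f)\otimes T
  \to V\otimes T\to\fm\to0,
\]
and it is 2-periodic up to the twist by $\chi_f$ \cite{Ei}. Tensoring with an
irreducible $W$ gives $\Omega^2(W\otimes\fm)\cong(W\otimes\chi_f)\otimes\fm$.

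(2)$\Leftrightarrow$(3). By \cite{FIOS}, the rings $\Gamma$ in (3) are Morita
equivalent to rings $\widehat P*_\alpha G$. Conversely, every ring in such a Morita
class is the completion of a tame order $\End_{P*_\alpha G}(W\otimes P)$ of global
dimension 2. The invertible ideals are described by Lemma~\ref{lem:ideals}.
\end{proof}

\section{Reconstructing the local model}
Let $\Lambda=T*_\alpha G$ and $\Lambda'=T'*_{\alpha'}G'$ be Morita equivalent, where
$T,T'$ are complete local rings of curves and the groups act faithfully. We compare
the two models, first to leading order and then exactly.

\subsection{Leading terms}
The bimodule $J^n/J^{n+1}$ acts on the Grothendieck group of semisimple modules by a
nonnegative matrix. This matrix has the positive eigenvector $(\dim W)_W$, so its
spectral radius is the corresponding eigenvalue $\dim\fm^n/\fm^{n+1}$. Therefore $T$
and $T'$ have the same Hilbert function. Moreover $\gr_\fm T$ is reduced if and only
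if $\gr_J\Lambda$ is semiprime. So if $T$ is regular, planar, or a node, then so is
$T'$.

Suppose that $T=\widehat P/(f)$ is singular and not a node. If $f$ has order at
least 3, give $(x,y)$ the weights $(1,1)$. Otherwise choose eigenvectors $x,y$ of
$G$ such that $f$ has quadratic part $x^2$, and give them the weights $(4,3)$. Let
$F^w$ be the resulting filtration and let $f_0$ be the leading form of $f$. Then
\[
  \gr_F\Lambda=(P/(f_0))*_\alpha G,\qquad
  \varepsilon:=\wt f_0-\wt x-\wt y>0.
\]
The filtration is preserved by Morita equivalences. In the first case it is the
$J$-adic one. In the second, $F^3=J$, the ideal $F^4$ is the preimage in $J$ of the
degree one part of the prime radical of $\gr_J\Lambda$, and these two ideals
generate the filtration multiplicatively.

\begin{lemma}\label{lem:leading}
In this situation we can identify $(V',G',\alpha',f'_0)$ with $(V,G,\alpha,f_0)$ in
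such a way that the Morita equivalence is induced by a filtered isomorphism
$\varphi\colon\Lambda'\to\Lambda$ which is the identity on $\kk_\alpha G$ and on
$\gr_F$.
\end{lemma}

\begin{proof}
Write $\Lambda'=\End_\Lambda(W\otimes T)$, and put $A=P*_\alpha G$ and
$A'=P'*_{\alpha'}G'$. Both $A'$ and $\End_A(W\otimes P)$ have generators and
relations in weights at most $\wt x+\wt y$. In these weights both agree with
$\gr_F\Lambda'$. So they are isomorphic, and Lemma~\ref{lem:rigid} applies to
$W\otimes P$.

The basis element $m_0$ lies in $W$, so it is also a basis of $W\otimes T$ over
$\Lambda$. This defines $\varphi$, and $\gr_F\varphi$ is induced by $\psi$. We use
$\psi$ for the identification. By the Wedderburn--Malcev theorem, conjugation by an
element of $1+J$ makes $\varphi$ the identity on $\kk_\alpha G$.
\end{proof}

\begin{corollary}\label{cor:mirror}
An order of mirror type does not come from a generating Azumaya algebra on any
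stacky curve.
\end{corollary}

\begin{proof}
Let $f$ be a product of at least three mirrors, and let $g$ be a reflection whose
mirror divides $f$. As $f$ is reduced, $g$ acts on it by $\det g\neq1$. By
Lemma~\ref{lem:leading}, the equation $f'$ of any other model has the same character
as $f$. So the mirror divides $f'$, and $g$ fixes a branch of $T'$ pointwise.
\end{proof}

\begin{example}\label{ex:mirror}
Let $G=\mathfrak S_3\times\mu_4$, where $\mathfrak S_3$ acts by its reflection
representation and $\mu_4=\langle z\rangle$ by scalars. Let $\alpha$ make $u_z$
anticommute with the odd permutations. Let $f$ be the product of the three mirrors
of $\mathfrak S_3$.

If $y$ is a coordinate on the line fixed by a transposition $s$, then $\Lambda_K$ is
Morita equivalent to $\kk((y))*_\alpha(\langle s\rangle\times\mu_4)$, whose center
is the field $\kk((y^2u_s))$. The ring $T$ contains all elements of its
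normalization of order at least 2, so the center of $\Lambda$ is $\kk[[y^2u_s]]$.
Thus mirror types occur on smooth curves.
\end{example}

\subsection{Higher terms}
We now assume that $G$ and $G'$ act freely on the punctured spectra. The Morita
equivalence identifies the centers $T^G$ and $T'^{G'}$, which we denote by $R$.

\begin{proposition}\label{prop:reconstruct}
Let $T$ be planar. Then $(T,G,\alpha)\cong(T',G',\alpha')$ over $R$, unless $T$ is a
folded node. For a folded node there are at most two possibilities for
$(T',G',\alpha')$, and at most one in which $G'$ is generated by reflections.
\end{proposition}

\begin{proof}
If $T$ is regular, it is the unique extension of $R$ whose degree is the number of
simple modules.

Let $T$ be a node, and use the notation of Section~\ref{sec:nodes}. The group $H$ is
cyclic of some order $n$, and $\chi_y=\chi_x^a$. We can read off $n$ as the size of
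a $\sigma$-orbit, and $a$ from the equation $\theta\sigma\theta=\sigma^a$ on that
orbit. The normalization $\widetilde T$ is determined over $R$ by $G$ and the
monodromy elements of the branches of $R$, and $T=\kk+\rad\widetilde T$. This
settles the case $H=G$.

If $H\neq G$, then $G$ is given by an extension class in $\HH^2(\ZZ/2,H)$. This
group is cyclic and killed by 2. A reflection in $G$ exchanges the branches and has
order 2, so it splits the extension. Finally, $\HH^2(G,\kk^\times)$ embeds into
$\HH^1(\ZZ/2,\Hom(H,\kk^\times))$ by the Hochschild--Serre spectral sequence, so it
has order at most 2. The class $\alpha$ is trivial if and only if $\kk_\alpha G$ has
a one-dimensional module, that is, if and only if $\theta$ has a fixed point.

In the remaining cases take $\varphi$ as in Lemma~\ref{lem:leading}. We will
conjugate $\varphi(T')$ onto $T$ by a unit of $\Lambda_K$ commuting with
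$\kk_\alpha G$. This suffices, as conjugation fixes $R$. The unit need not lie in
$\Lambda$, so we work with
\[
  N^w=\{z\in\Lambda_K\mid zF^j+F^jz\subset F^{j+w}\text{ for all }j\geq1\}.
\]
These form a multiplicative $G$-stable filtration with
$F^w\subset N^w\subset t^{-1}F^{w+1}$.

Write $f=xa+yb$, with $a$ and $b$ of weights at least $\wt y+\varepsilon$ and
$\wt x+\varepsilon$. Let $a_0,b_0$ be their parts of exactly these weights. The
homomorphism $\fm\to T$ given by $x\mapsto b$ and $y\mapsto-a$ is multiplication by
an element $\lambda$ of the total quotient ring of $T$, and
$\lambda\in N^\varepsilon$.

For $v\in V$ write $\varphi(v)=\sum_g\varphi_g(v)u_g$. Suppose that
$\varphi_g(v)\in F^{\wt v+w}$ for all $g\neq1$ and all homogeneous $v$. This holds
for $w=1$. Let $\xi_g(v)\in P/(f_0)$ be the term of weight $\wt v+w$. Equivariance
gives $\xi_g(gv)=g\xi_g(v)$, and the $u_g$-component of
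$[\varphi(x),\varphi(y)]=0$ gives
\begin{equation}\label{eq:cocycle}
  \xi_g(x)\,(y-gy)=\xi_g(y)\,(x-gx).
\end{equation}
We claim that there is an element $c_g\in N^w$ in the total quotient ring of $T$ such
that $c_g(v-gv)$ represents $\xi_g(v)$ for all $v$.

Suppose that $g$ is not a reflection. Then $1-g$ is invertible on $V$, and we put
$\beta=\xi_g\circ(1-g)^{-1}$. Equation \eqref{eq:cocycle} becomes
$\beta(x)y=\beta(y)x$. After lifting to $P$ we have
$\beta(x)y-\beta(y)x=p\,(xa_0+yb_0)$ for some $p$. Hence $\beta(x)=pb_0+cx$ and
$\beta(y)=-pa_0+cy$ for some $c$. We take $c_g=c+p\lambda$.

Suppose that $g$ is a reflection. Choose a homogeneous basis $\ell,v$ of $V$ with
$\ell$ the mirror and $gv=v$. Then $g$ acts on $\xi_g(\ell)$ by $\det g$, so
$\xi_g(\ell)=c_g(\ell-g\ell)$ for a polynomial $c_g$. It remains to show that
$\xi_g(v)=0$. Lift it to a $g$-invariant polynomial $\eta$. By \eqref{eq:cocycle} we
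have $\ell\eta=pf_0$. As $\ell$ does not divide $f$, both $f$ and $f_0$ are
$g$-invariant. So $g$ acts on $p$ by $\det g$. Then $\ell$ divides $p$, and
$\eta\in(f_0)$. This proves the claim.

Let $z\in N^w$ be the average of the $G$-conjugates of $\sum_{g\neq1}c_gu_g$. Then
\[
  (1+z)\varphi(v)(1+z)^{-1}\equiv\varphi(v)+[z,v]
  \equiv\varphi(v)-\sum_{g\neq1}\xi_g(v)u_g\pmod{F^{\wt v+w+1}}.
\]
Conjugation by $1+z$ fixes $\kk_\alpha G$, preserves $F^j$ for $j\geq1$, and is
trivial on $\gr_F\Lambda$. So we have increased $w$ by one. The product of these
units converges in $1+N^1$. In the limit $\varphi(V)\subset T$, and therefore
$\varphi(T')=T$.
\end{proof}

\begin{example}\label{ex:folded}
On the node $xy=0$ consider the Klein four-group generated by $-1$ and
$(x,y)\mapsto(y,x)$, and the cyclic group generated by $(x,y)\mapsto(y,-x)$. With
trivial cocycles, both give $\Xi=\ZZ/2$, $\sigma\neq1$ and $\theta=1$. By
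Lemma~\ref{lem:nodes} these non-isomorphic stacks give Morita equivalent orders.
\end{example}

\begin{example}\label{ex:space}
Let $T=\kk[[t,x,y]]/(x^2-t^2,y^2-t^2)$, the union of four lines. The sign changes of
$x,y$ permute the lines simply transitively, and so does the cyclic group generated
by $(x,y)\mapsto(y,-x)$. In both cases the invariant ring is $\kk[[t]]$. The
isotypic components are generated by $1,x,y,xy$, resp.~by $1,x+iy,x-iy,xy$.

Identify $T[t^{-1}]$ with the $\kk((t))$-valued functions on the group. These
generators are then, up to scalars, the four characters multiplied by $1,t,t,t^2$.
So both skew group algebras are isomorphic to the tiled order
$(t^{d(i,j)}\kk[[t]])_{i,j}\subset\operatorname{Mat}_4(\kk[[t]])$, where $d$ is the
distance in a 4-cycle.
\end{example}

\section{The global dictionary}
We now glue the local models and construct an ambient surface. We use formal gluing
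\cite[Tag 05E5]{Stacks}. It says that, for a finite set $\Sigma\subset C$, a
quasicoherent sheaf on $C$ is the same as a quasicoherent sheaf on
$C\setminus\Sigma$ and modules over the $\widehat\cO_{C,p}$ for $p\in\Sigma$,
identified over the punctured spectra. This is compatible with tensor products, so it
applies to affine $C$-schemes with a group action and to equivariant sheaves on them.

\begin{lemma}\label{lem:glue}
Let $\sA$ be an order on $C$, such that $C$ is smooth and $\sA$ is Azumaya outside
$\Sigma$. For $p\in\Sigma$ fix a Morita equivalence between $\widehat\sA_p$ and
$T_p*_{\alpha_p}G_p$, where $G_p$ acts freely on the punctured spectrum. Then there
is a unique stacky curve $\cC$ with a generating Azumaya algebra $\sB$ which induces
these data and has $\pi_*\sB=\sA$. It is a quotient stack.
\end{lemma}

\begin{proof}
Write $\widehat\sA_p=\End(W_p\otimes T_p)$. All $W_p$ have the same dimension $n$, as
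$C$ is connected. The map $G_p\to\PGL(W_p)$ is injective, because $W_p$ contains all
irreducible modules. So $Y_p=(\Spec T_p\times\PGL_n)/G_p$ is an affine scheme with
$[Y_p/\PGL_n]=[\Spec T_p/G_p]$.

Over the punctured spectrum, $Y_p$ is the frame bundle of $\sA$. Glue the $Y_p$ to
the frame bundle of $\sA$ on $C\setminus\Sigma$, to get an affine $C$-scheme $Y$. Put
$\cC=[Y/\PGL_n]$, with its tautological Azumaya algebra. The required properties can
be checked on the faithfully flat cover formed by $C\setminus\Sigma$ and the
completions. Uniqueness holds because the frame bundle of any solution is glued from
the same pieces.
\end{proof}

The next argument adapts the Bertini method of Altman--Kleiman \cite{AK}.

\begin{proposition}\label{prop:embed}
Let $\sB$ be a generating Azumaya algebra on a planar stacky curve $\cC$. Then $\cC$
is a closed substack of a smooth separated Deligne--Mumford surface $\cS$, with
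trivial generic stabilizer and quasiprojective coarse space $S$, to which $\sB$
extends as a generating Azumaya algebra. If $\cC$ is of reflection type, then $S$ can
be taken smooth.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of singular or stacky points. For $p\in\Sigma$ let $V_p$ be
the cotangent space, enlarged by a trivial summand if $\cC$ is smooth at $p$. By
gluing there is a vector bundle $\mathcal V$ of rank 2 on $\cC$ with fibers $V_p$.

A separated Deligne--Mumford quotient stack with quasiprojective coarse space is a
closed substack of a smooth stack of the same kind, and such stacks have enough vector
bundles \cite[Theorem 5.3]{Kr}. Choose such an embedding $\cC\subset\cX$. After
replacing $\cX$ by Grassmann bundles over it, $\mathcal V$ and the vector bundle
underlying $\sB$ extend to $\cX$. The Azumaya algebra structures on a vector bundle of
rank $n^2$ are parametrized by a smooth affine bundle with fiber $\GL_{n^2}/\PGL_n$.
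So we may assume that $\sB$ extends as an algebra. After multiplying by $\mathbb A^2$,
we have $N=\dim\cX\geq3$, and $V_p$ is a quotient of the cotangent space of $\cX$
at $p$.

Let $\mathcal E$ be a vector bundle and $\mathcal F$ a coherent sheaf on $\cX$, and
twist by an ample line bundle on the coarse space. For $d\gg0$, a finite-dimensional
space of maps $\mathcal E\to\mathcal F(d)$ surjects onto the equivariant maps between
the fibers at every point. Nonsquare matrices of non-maximal rank have codimension at
least 2. So if the fibers have different constant dimensions on $\cC\setminus\Sigma$,
a general map has maximal rank everywhere on this curve. At each point of $\Sigma$ it
is a general equivariant map.

First apply this to $\Omega^1_\cX\to\mathcal V(d)$. A general map is surjective along
$\cC$. After shrinking $\cX$, its kernel $\mathcal E$ is a vector bundle of rank $N-2$
with $\mathcal E_p\oplus V_p\cong\Omega^1_{\cX,p}$.

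Next apply it to $\mathcal E\to\mathcal I(d')$, where $\mathcal I$ is the ideal of
$\cC$. We claim that the composition
$\mathcal E(-d')\to\mathcal I\to\Omega^1_\cX|_\cC$ is injective on all fibers. Outside
$\Sigma$ this holds because $\mathcal I/\mathcal I^2$ is a subbundle of rank $N-1$. At
$p\in\Sigma$ it holds because the image of $\mathcal I$ in $\Omega^1_{\cX,p}$ contains
a copy of $\mathcal E_p$.

So the zero locus $\cS$ of $\mathcal E(-d')\to\cO_\cX$ is a smooth surface along
$\cC$, with cotangent spaces $V_p$. The remaining conditions are open and hold along
$\cC$, so we shrink $\cS$. For the smoothness of $S$ we use the
Chevalley--Shephard--Todd theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1)$\Rightarrow$(2). Let $\cS$ be the stack of \cite{FIOS}, and let $\cC$ be the
reduction of $C\times_S\cS$. It is a planar stacky curve, and the restricted Azumaya
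algebra $\sB$ is generating. The sheaf $\pi_*\sB$ is a torsion-free quotient of
$\sA_S|_C$ which agrees with it generically, so it is $\sA$. Now apply
Proposition~\ref{prop:basechange}. If $S$ is smooth, then $\sA_S$ is locally free and
the stabilizers are reflection groups.

(2)$\Rightarrow$(1). Apply Proposition~\ref{prop:embed}, and let $\sA_S$ be the
pushforward of the extension of $\sB$. Its completions are Morita equivalent to rings
$\widehat P*_\alpha G$, so it is a tame order of global dimension 2. It restricts to
$\sA$ modulo torsion by the previous paragraph.

(2)$\Rightarrow$(3). This follows from Theorem~\ref{thm:local},
Corollary~\ref{cor:mirror}, and the fact that $W\otimes T$ has rank $\dim W$.

(3)$\Rightarrow$(2). By Theorem~\ref{thm:local} and Lemma~\ref{lem:ranks}, every
completion has a planar model in which the group acts freely on the punctured
spectrum. Now apply Lemma~\ref{lem:glue} and Proposition~\ref{prop:basechange}.
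\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Bishop's theorem \cite[\S3]{Bi}, the local classes give an isomorphism
\begin{equation}\label{eq:brauer}
  \HH^2(\cC,\mathbb G_{\mathrm m})\cong\bigoplus_p\HH^2(G_p,\kk^\times).
\end{equation}
Every class contains a generating Azumaya algebra. Indeed, choose multiples $W_p$ of
the regular $\kk_{\alpha_p}G_p$-modules, all of the same dimension. The algebras
$T_p\otimes\End(W_p)$ are defined \'etale locally on $C$. They split on punctured
neighborhoods, so they glue to a matrix algebra on the rest of the curve. By
Proposition~\ref{prop:basechange} the Morita class of the pushforward depends only on
$(\cC,\beta)$. Proposition~\ref{prop:embed} and Theorem~\ref{thm:global} show that the
map from (1) to (2) is well defined and surjective.

By Proposition~\ref{prop:reconstruct}, injectivity and the bound $2^s$ follow once we
know that the triples $(T_p,G_p,\alpha_p)$ over $\widehat\cO_{C,p}$ determine
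$(\cC,\beta)$. Let $(\cC,\sB)$ and $(\cC',\sB')$ have isomorphic triples. Transport the
completions of $\sB$ to $\cC'$, and glue them to $\sB|_{C\setminus\Sigma}$. This gives
an algebra $\sB''$ on $\cC'$. We have $(\cC,\sB)\cong(\cC',\sB'')$ by
Lemma~\ref{lem:glue}, and $[\sB'']=[\sB']$ by \eqref{eq:brauer}.
\end{proof}

\section{Properties of central curves}
We use the terminology of \cite[\S5.2]{BBvG}, extended in the evident way to singular
centers. A local order is \emph{Bass} if all its overorders are Gorenstein, and
\emph{tiled} if all its indecomposable projectives have rank one. It is \emph{nodal}
if it has a hereditary overorder $\widetilde\Lambda$ with the same radical, such that
$S\otimes_\Lambda\widetilde\Lambda$ has length at most 2 over $\Lambda$ for every
simple module $S$.

\subsection{Translating the properties}
Bass orders were classified ring-theoretically in \cite{DKR}. We only need the
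rejection lemma of Drozd--Kirichenko \cite{DK}, in the following form. Let $Q$ be an
indecomposable projective module over a Gorenstein order, with $Q\not\cong\rad Q$. Then
there is an overorder whose indecomposable lattices are those of $\Lambda$ other than
$Q$. Its new projective lattices are the summands of the minimal overmodule of $Q$, and
its new injective lattices are the summands of $\rad Q$.

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Projective dimension can be computed over $T$. As $T$-modules, the simple modules are
sums of copies of $\kk$, and the $\kk[[t]]$-dual of $\Lambda$ is a sum of copies of
$\omega_T$. This gives (1) and (2). The order is tiled if and only if all irreducible
$\kk_\alpha G$-modules have dimension one, which gives (4).

For (3), put $T_1=\End_T(\fm)$. A hereditary order is the idealizer of its radical, so
the only candidate for $\widetilde\Lambda$ is $T_1*_\alpha G$. It is hereditary with
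radical $J$ exactly when $T_1$ is regular with radical $\fm$. In that case $T$ is the
union of the coordinate axes in some $\mathbb A^b$, and
$W\otimes_\Lambda\widetilde\Lambda=W\otimes(T_1/\fm)$. For $W$ of maximal dimension this
has length at least $b$. For $b\leq2$ its length is always $b$, as $T_1/\fm$ is then a
sum of characters.

For (5), the singular cases listed are a commutative double point, which is Bass
\cite{Ba}, and, up to Morita equivalence, the quaternion orders $(1,t^N)$ and
$(t,t^{N/2})$, which are Bass by \cite[\S5.2]{BBvG}.

Conversely, let $\Lambda$ be Bass and $T$ singular. Then $T$ and $T_1$ are Gorenstein,
as in (2). The ideal $\fm=\Hom_T(T_1,T)$ is the canonical module of $T_1$, so it is
principal over $T_1$. Hence $T$ has multiplicity $\dim T_1/\fm=2$, and
$T\cong\kk[[x,y]]/(x^2-y^N)$.

The minimal overmodule of $W\otimes T$ is $W\otimes T_1$. Rejecting $W\otimes T$ gives a
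Gorenstein order, and $W\otimes\fm$ has no $\Lambda$-projective summand. So for every
irreducible $W$, each indecomposable summand of $W\otimes\fm$ is a summand of
$W\otimes T_1$.

If $N=2$, this says that $\sigma$ preserves each $\theta$-orbit. For $H=G$ we get $G=1$.
For $H\neq G$ the permutation $\sigma$ is transitive. So either $H=1$, or $|H|=2$ and
$\theta$ has no fixed point. In the latter case $\alpha$ is nontrivial, so $G$ is a Klein
four-group. Diagonalizing $G$ gives the listed cases.

If $N\geq3$, we may take $x,y$ to be eigenvectors, with $\chi_x^2=\chi_y^N$. The ring
$T_1=T[x/y]$ is local and $\fm=yT_1$, so the condition reads $W\otimes\chi_y\cong W$. If
$\alpha$ is trivial this forces $\chi_y=1$, which gives the first two cases. Otherwise
$G$ is not cyclic, so $N$ is even. The group $G$ has a cyclic subgroup of index 2, so
$\dim W=2$. Taking determinants gives $\chi_y^2=1$, and then $\chi_x^2=1$.
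\end{proof}

In particular a nodal central curve need not be Bass. On a smooth surface, a tiled
central curve has an abelian reflection group as its stabilizer, so its stack is \'etale
locally an iterated root stack. The converse fails, because being tiled also depends on
$\alpha$.

\subsection{Hereditary restrictions and splittings}

\begin{corollary}
Let $\sA_S$ be a tame order of global dimension 2 on a normal quasiprojective surface
$S$, with discriminant divisor $\Delta$. Let $C\subset S$ be a closed subscheme of pure
dimension one. The following are equivalent.
\begin{enumerate}
\item $\sA_S|_C$ has finite global dimension.
\item $\sA_S|_C$ is hereditary.
\item $C$ is smooth, lies in the smooth locus of $S$, and meets $\Delta$ only at smooth
points of $\Delta$ and transversely.
\end{enumerate}
\end{corollary}

\begin{proof}
At $p\in C$ the restriction is Morita equivalent to $T*_\alpha G$, where
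$T=\widehat P/I_C\widehat P$ and $I_C\subset\widehat P^G$ is the ideal of $C$. So (1) and
(2) both say that each $T$ is regular.

If $T$ is regular, then $I_C$ contains an element $y$ with nonzero linear part. As $y$ is
invariant, $G=\mu_e$ acts only on a complementary coordinate $x$. Then
$\widehat\cO_{S,p}=\kk[[x^e,y]]$ and $I_C=(y)$, and for $e>1$ the divisor $\Delta$ is cut
out by $x^e$.

Conversely, assume (3). By purity and Abhyankar's lemma, $\widehat P$ equals
$\widehat\cO_{S,p}$ if $p\notin\Delta$, and otherwise it is obtained by adjoining a root of
the equation of $\Delta$. In both cases $T$ is regular.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:global}(2), the algebra $\sB$ is split if and only if every
$\widehat\sA_p$ has a projective module of rank one.
\end{corollary}

\begin{proof}
A cocycle $\alpha$ is trivial if and only if $\kk_\alpha G$ has a one-dimensional module.
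Now use \eqref{eq:brauer}.
\end{proof}

\begin{example}
Consider the noncommutative conics of types (2b) and (3b) in \cite[\S5]{BBvG}, and the
skew cubics with exactly one vanishing coefficient in \cite[\S6.2]{BBvG}. In each case $C$
is a line through a node of $\Delta$. There $G=\mu_e\times\mu_e$, with $e=2$, resp.~$e=3$,
and the completed order is a quotient of
$\kk\langle\!\langle x,y\rangle\!\rangle/(xy-\zeta_eyx)$. This is a local ring, and its free
module has rank $e$. So the Azumaya algebra is not split.

For these conics the derived equivalence with the untwisted stack proposed in
\cite[\S5.5]{BBvG} fails too. By the localization sequence, the Grothendieck group of
coherent modules over $\mathbb P^1$ has rank $2+\sum_p(n_p-1)$, where $n_p$ is the number of
simple modules at $p$. For type (2b) this is 3 for the order and 6 for the stack. For type
(3b) it is 2 for the order and 5 for the stack.
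\end{example}

\end{document}
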